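# Point spectrum of self-similar lattices and orbits of the renormalization map

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the almost sure point spectrum of Laplace operators on finitely ramified self-similar lattices. Sabot's dichotomy theorem gives the spectral type when the asymptotic degree $d_\infty$ of the renormalization map is smaller than the number $N$ of cells, and leaves it open when $d_\infty=N$. We prove for every lattice that, almost surely, the density of states has local dimension zero at each eigenvalue. This yields a strong form of Sabot's conjecture on the absence of eigenvalues. For the interval divided into three parts, we determine the pure point component for all weights in terms of a cubic map of the plane. For an explicit open set of weights, $d_\infty=N$, the spectrum is almost surely pure point, and no eigenfunction has compact support.

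**AMS classification:** 82B44 (47B36, 37F10, 28A80)

**Key words:** self-similar lattices, localization, density of states, iteration of rational maps.

## Introduction

Sabot [S1] associates with a self-similar lattice made of $N$ cells a rational map $g$, and expresses the density of states $\mu$ through the Green function of this map. He then proves a dichotomy. If the asymptotic degree $d_\infty$ of $g$ is smaller than $N$, the compactly supported eigenfunctions, called Neumann-Dirichlet (N-D) eigenfunctions, are almost surely complete. If $d_\infty=N$, they are generically absent, and the theorem does not give the spectral type. The last chapter of [S1] raises three questions.

- Can a typical lattice have eigenfunctions which are not generated by N-D eigenfunctions?
- Is the spectrum continuous when the orbits of $g$ avoid the indeterminacy points (Conjecture 6.1)?
- Can the Lebesgue decomposition of the spectrum be computed from the map?

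The known examples without N-D eigenfunctions suggest a negative answer to the first question. Sabot [S3] proved that a self-similar Sturm-Liouville operator with two cells has no eigenvalue unless the lattice is a half-line. Chen and Teplyaev [CT] proved that the symmetric model with three cells has singular continuous spectrum on the half-line. Atomic densities of states were obtained by renormalization in [DGL, BDGL]. We know of no earlier example where the answer is positive.

Let us describe our results on an example. Fix positive numbers $c_1,c_2,c_3$. On $\{0,\dots,3^n\}$, give the edge $(x,x+1)$ the conductance $\prod_k c_{1+x_k}$, where the $x_k$ are the $n$ ternary digits of $x$. Seen from a uniformly chosen edge, the Laplacian of the associated random walk converges to a random operator on $\mathbb Z$, for which $d_\infty=N=3$. We prove the following (Theorem 3.1).

- For the weights $(1,3,2)$ the spectrum is almost surely pure point, with stretched exponential decay of the eigenfunctions.
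- For the weights $(1,4,2)$, and for all weights satisfying an explicit resonance condition, there is almost surely no eigenvalue.
- For all non-resonant weights, the spectrum is singular continuous on the energies whose orbit under an explicit cubic map is bounded, and pure point on the other energies.

This answers the first question, and the third one for this family.

For an arbitrary lattice, we prove that $\mu$ has local dimension zero at every eigenvalue, almost surely (Theorem 2.1). We deduce that the orbit of an eigenvalue must approach the zeros of the renormalization map, in a quantitative sense. This answers the second question. It is natural to ask whether, conversely, the zero-dimensional part of $\mu$ always comes from point spectrum. Proposition 6.1 shows that it does not.

Several ideas come from elsewhere. The resonant case is a variant of Gordon's repetition argument [G]; see [DL] for substitutions. Orbits which escape slowly by visiting indeterminacy points at infinity were studied in [DDS, V]. Pure point spectrum for limit-periodic potentials goes back to Pöschel [P], by a different method.

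Section 1 recalls the setting and Section 2 treats arbitrary lattices. Sections 3 to 5 concern the interval with three cells. Section 6 contains the counterexample to the converse and what remains open.

## 1. Definitions and basic results

### 1.1 The lattices

We use the lattice setting of [S1], with the opposite sign for the operators. The set $F_0=F$ satisfies $2\le |F|\le N$. The set $F_{n+1}$ is made of $N$ copies of $F_n$, glued along their boundaries $\partial F_n\simeq F$. We write $\mathring F_n=F_n\setminus\partial F_n$.

We are given an irreducible difference operator $A\ge0$ and a positive measure $b$ on $F$. Under hypothesis (H) of [S1], energy and mass scale with the same weights $c_1,\dots,c_N$. Thus $A_n$ and $b_n$ are the sums of the copies of $A$ and $b$ on the $0$-cells of $F_n$, with weights $c_{i_1}\cdots c_{i_n}$.

Set $H_n=b_n^{-1}A_n$ on $\mathcal H_n=L^2(F_n,b_n)$. Let $H_n^-$ be its Dirichlet restriction to $\mathring F_n$, and $\nu_n^-$ the counting measure of the eigenvalues of $H_n^-$. The space of solutions is
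$$\mathcal S_n(\zeta)=\{\psi\in\mathcal H_n:\ H_n\psi=\zeta\psi\text{ on }\mathring F_n\}.$$
It has dimension $|F|$ when $\zeta\notin\mathbb R$. The restriction of a solution to a subcell is a solution.

The blow-up $\omega$ is a sequence of independent uniform letters in $\{1,\dots,N\}$. We identify $F_n$ with the cell $\omega_{n+1}$ of $F_{n+1}$, and divide $A_n$ and $b_n$ by $c_{\omega_1}\cdots c_{\omega_n}$. In the limit we get a measure $b_\omega$ on $F_\infty=\bigcup F_n$ and self-adjoint operators $H_\omega$ on $L^2(b_\omega)$, bounded uniformly in $\omega$. Almost surely $F_\infty=\bigcup\mathring F_n$.

### 1.2 The density of states

The density of states is $\mu=\lim N^{-n}\nu_n^-$. The measure $\mu^{ND}$ is the analogous limit for N-D eigenfunctions, that is, eigenfunctions of $H_n$ which vanish on $\partial F_n$. By [S2],
$$\mu=\mathbb E\sum_{x\in F_0}\frac{b(x)}{b_\omega(x)^2}\,\sigma_\omega(\delta_x),$$
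where $\sigma_\omega$ denotes the spectral measure. The measures $\mu^{pp},\mu^{sc},\mu^{ac}$ are defined by the same formula with the components of $\sigma_\omega$.

Changing finitely many letters of $\omega$ moves the origin to any other $0$-cell. Hence, for each Borel set $Y$,
$$\mu(Y)=0\quad\Longrightarrow\quad \mathbf 1_Y(H_\omega)=0\ \text{ almost surely}.\tag{1.1}$$

**Lemma 1.1.** *For every open interval $J$ we have $\mu(J)\le N^{-n}(\nu_n^-(J)+|F|)$. Moreover $\mu-\mu^{ND}$ has no atom.*

*Proof.* In $F_l$, impose Dirichlet conditions on the boundaries of all $n$-cells. This gives $N^{l-n}$ copies of $H_n^-$ and uses at most $|F|N^{l-n}$ conditions. Interlacing gives the inequality when $l\to\infty$. At each eigenvalue, the N-D eigenspace has codimension at most $|F|$ in the Dirichlet eigenspace. Shrink $J$ to a point and let $n\to\infty$. ∎

N.B.: The second assertion is Conjecture 4.1 of [S1]. The argument is standard for jumps of the integrated density of states [LV], and we claim no novelty for it.

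### 1.3 The renormalization map

We use the following facts from [S1, Chapters 2–4].

The coordinates of the vector $\exp(\bar\eta Q\eta)$ are, up to sign, the minors of the matrix $Q$. Its squared norm is $\det(1+QQ^*)$. Set $\phi(\lambda)=\exp\bar\eta(A-\lambda b)\eta$. There is a homogeneous polynomial map $R$ of degree $N$ such that
$$R^n\phi(\lambda)=C_n\det\big((A_n-\lambda b_n)_{|\mathring F_n}\big)\exp(\bar\eta\,Q_n(\lambda)\,\eta).\tag{1.2}$$
Here $C_n\ne0$, and $Q_n(\lambda)$ is a constant multiple of the Schur complement of $A_n-\lambda b_n$ on $\partial F_n$. For real $\lambda$, this vector vanishes exactly at the N-D eigenvalues of level $n$.

The map $g$ is induced by $R$ on a projective variety $\mathbb L^G$. When $d_\infty=N$, the zeros of $R$ on $\mathbb L^G$ form the indeterminacy set $I_g$.

Let $\tau_s$ be the linear map which multiplies the minors of order $k$ by $s^k$. It corresponds to $Q\mapsto sQ$ and commutes projectively with $R$. We set $\delta(X)=\|R(X)\|/\|X\|^N$.

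## 2. The eigenvalues of a general lattice

### 2.1 The main theorem

**Theorem 2.1.** *For almost every $\omega$, every eigenvalue $\lambda$ of $H_\omega$ has the following properties.*

*i) The density of states has local dimension zero at $\lambda$:*
$$\lim_{\rho\to0}\frac{\log\mu([\lambda-\rho,\lambda+\rho])}{\log\rho}=0.\tag{2.1}$$

*ii) Either $\lambda$ is an N-D eigenvalue, or, for every sequence $s_k>0$ with $\log(s_{k+1}/s_k)$ bounded,*
$$\frac1n\sum_{k<n}\log\delta\big(\tau_{s_k}R^k\phi(\lambda)\big)\longrightarrow-\infty .$$

**Corollary 2.2.** *Almost surely, $H_\omega$ has no eigenvalue in an open interval where the integrated density of states is Hölder continuous. If $d_\infty=N$, it has almost surely no eigenvalue whose orbit under $g$ stays at positive distance from $I_g$. In particular, Conjecture 6.1 of [S1] is true.*

This follows from i), and from ii) with $s_k=1$.

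**Remark 2.1.** The conjecture assumes that a complex neighborhood of every real energy has its orbit away from the indeterminacy points of all iterates. Here one real orbit is enough. The factors $s_k$ are a further strengthening: an orbit may approach $I_g$ merely because $Q_n$ is multiplied by a small scalar, and they remove this effect.

The proof rests on the following observation. A function which is close to solutions at two different real energies is also close to a solution at a complex energy.

**Lemma 2.3.** *Let $\psi_j\in\mathcal S_n(\lambda_j)$, with $\lambda_1\ne\lambda_2$ real, and let $\zeta\notin\mathbb R$. Then*
$$\operatorname{dist}(\psi_1,\mathcal S_n(\zeta))\le\frac{|\zeta-\lambda_1|}{|\lambda_2-\lambda_1|}\Big(1+\frac{|\zeta-\lambda_2|}{|\operatorname{Im}\zeta|}\Big)\|\psi_2-\psi_1\|.$$

*Proof.* Set $s=(\zeta-\lambda_1)/(\lambda_2-\lambda_1)$ and $\psi=\psi_1+s(\psi_2-\psi_1)$. On $\mathring F_n$ we have
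$$(H_n-\zeta)\psi=s(\lambda_2-\zeta)(\psi_2-\psi_1).$$
Apply $(H_n^--\zeta)^{-1}$ to the right side and subtract the result from $\psi$. This gives an element of $\mathcal S_n(\zeta)$ at the stated distance. ∎

### 2.2 Proof of Theorem 2.1, i)

Fix $\varepsilon<1/10$, an integer $k$, and a unit vector $h\in\mathcal H_k$ vanishing on $\partial F_k$. For a word $w=w_{k+1}\dots w_n$, let $h_w\in\mathcal H_n$ be the normalized copy of $h$ on the $k$-cell with address $w$. For fixed $n$ these vectors are orthonormal.

Let $E_w$ be the set of $\lambda\in[0,\sup_\omega\|H_\omega\|]$ with $\operatorname{dist}(h_w,\mathcal S_n(\lambda))\le\varepsilon$. Restricting to the cell $i$ and multiplying by $\sqrt{c_i}$ shows that $E_{wi}\subset E_w$.

Let $\ell=\operatorname{diam}E_w$. We claim that at most half of the $N^3$ extensions $w'$ of $w$ by three letters satisfy
$$\operatorname{diam}E_{w'}>10\,\varepsilon\ell .\tag{2.2}$$
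We may assume $\ell>0$. Let $\zeta$ be the center of the convex hull of $E_w$, plus $i\ell/2$. If (2.2) holds, Lemma 2.3 gives
$$\operatorname{dist}(h_{w'},\mathcal S_{n+3}(\zeta))\le\varepsilon+\frac{2+\sqrt2}{10}<\frac12 .$$
So the projection of $h_{w'}$ on $\mathcal S_{n+3}(\zeta)$ has squared norm at least $3/4$. This space has dimension $|F|$. Hence there are at most $\frac43|F|\le N^3/2$ such words, as claimed.

By the law of large numbers, almost surely and for all large $n$,
$$\operatorname{diam}E_{\omega_{k+1}\dots\omega_n}\le\rho_n:=(10\varepsilon)^{n/7}.$$
Let $Y_n$ be the union of those closures $\overline{E_w}$, with $w$ of length $n-k$, whose $\mu$-measure is at most $(2N)^{-n}$. Then $\mu(Y_n)\le2^{-n}$. By (1.1), almost surely $\limsup Y_n$ contains no eigenvalue.

Now let $\psi$ be an eigenfunction with eigenvalue $\lambda$, within $\varepsilon$ of the normalized copy of $h$ on $F_k\subset F_\infty$. Restriction to $F_n$ gives $\lambda\in E_{\omega_{k+1}\dots\omega_n}$ for all $n$. Therefore $\mu([\lambda-\rho_n,\lambda+\rho_n])\ge(2N)^{-n}$ for all large $n$. The upper limit in (2.1) is thus at most $7\log(2N)/\log(1/(10\varepsilon))$.

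Apply this to all $k$, to a countable dense set of vectors $h$, and to a sequence $\varepsilon\to0$. Since $F_\infty=\bigcup\mathring F_k$, every normalized eigenfunction is covered for every $\varepsilon$. ∎

### 2.3 Proof of Theorem 2.1, ii)

Let $\lambda$ satisfy (2.1) and not be an N-D eigenvalue. Set $X_k(\lambda')=\tau_{s_k}R^k\phi(\lambda')$ and $\delta_k=\delta(X_k(\lambda))>0$. Let $d_k$ be the projective distance between $X_k(\lambda')$ and $X_k(\lambda)$.

The map $R$ is Lipschitz on the unit sphere, and $s_{k+1}/s_k$ is bounded above and below. So there is a constant $C\ge2\sup\delta$ with the following property: if $d_k\le\delta_k/C$, then $X_{k+1}(\lambda')\neq0$ and $d_{k+1}\le Cd_k/\delta_k$. Set
$$\rho_n=c\prod_{k<n}(\delta_k/C),\qquad J=(\lambda-\rho_n,\lambda+\rho_n).$$
If $c$ is small, then $d_n$ is as small as we wish on $J$, uniformly in $n$.

For real symmetric $Q$,
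$$\|\exp\bar\eta Q\eta\|=|\det(Q+i)|\le\sum_{S\subset F}|\det Q_{|S}|.$$
By (1.2) and continuity, the coordinate of $X_n(\lambda)$ attached to some principal minor $S$ has modulus at least $2^{-|F|}\|X_n(\lambda)\|$. Hence this coordinate does not vanish on $J$.

By (1.2), it is a constant multiple of $\det((A_n-\lambda'b_n)_{|\mathring F_n\cup S})$. Interlacing gives $\nu_n^-(J)\le|F|$, and Lemma 1.1 gives $\mu(J)\le2|F|N^{-n}$. Then (2.1) forces $\frac1n\log\rho_n\to-\infty$, which is ii). ∎

## 3. The interval divided into three parts

### 3.1 The map $f$

From now on $N=3$, $F=\{0,1\}$ and $F_n=\{0,\dots,3^n\}$. The operator $A$ is the Laplacian of one edge and $b=m_0\delta_0+m_1\delta_1$. The weights matter only up to a common factor, so we write them from left to right as
$$(c_1,c_2,c_3)=(e^\kappa,\ r,\ e^{-\kappa}).$$

If two adjacent $n$-cells have weights $c$ (left) and $c'$ (right), their junction has *type* $\frac12\log(c'/c)$. The two junctions inside an $(n+1)$-cell have types
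$$\sigma_1=\tfrac12(\log r-\kappa),\qquad\sigma_2=-\tfrac12(\log r+\kappa).$$
The $j$-th junction of an $(n+k+1)$-cell, seen as a junction of $n$-cells, has type $\sigma_j+k\kappa$.

The weights are *resonant* if $\kappa=0$ or $\log r\in\kappa\mathbb Z$. Otherwise these types are all distinct, and their mutual distances are bounded below.

For $p=(a,d)\in\mathbb R^2$ set
$$t^\sigma=e^\sigma a+e^{-\sigma}d,\quad t_j=t^{\sigma_j},\quad P=t_1t_2,\quad K=r+r^{-1},\quad z=P-K,\quad I=1-ad,$$
and
$$f(a,d)=\big(e^\kappa(za-e^\kappa d),\ e^{-\kappa}(zd-e^{-\kappa}a)\big).$$
Since $P=e^{-\kappa}a^2+e^\kappa d^2+Kad$, direct computation gives
$$t^\sigma\circ f=z\,t^{\sigma+\kappa}-t^{-\sigma-2\kappa},\qquad I\circ f=(P-r)(P-r^{-1})I,\qquad f(a,a^{-1})=(a^3,a^{-3}).\tag{3.1}$$
We define
$$p_n(\lambda)=(a_n,d_n)=f^n(1-m_0\lambda,\,1-m_1\lambda),\qquad q_n=\prod_{k<n}(P(p_k)-r).$$

There are solutions $u_n,v_n\in\mathcal S_n(\lambda)$, polynomial in $\lambda$, with boundary values $(q_n,0)$ and $(0,q_n)$. Their boundary currents, that is, the values of $(A_n-\lambda b_n)u_n$ and $(A_n-\lambda b_n)v_n$ on $\partial F_n$, are $(a_n,-1)$ and $(-1,d_n)$.

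To see this, start from $u_0=\delta_0$ and $v_0=\delta_1$. On consecutive $n$-cells consider the functions
$$\psi_x=y_xu_n+y_{x+1}v_n .$$
They glue into a solution at a junction $x$ of type $\sigma$ exactly when
$$e^{-\sigma}y_{x-1}+e^{\sigma}y_{x+1}=t^\sigma(p_n)\,y_x .\tag{3.2}$$
Then $u_{n+1}$ and $v_{n+1}$ are given respectively by
$$(y_0,\dots,y_3)=(P-r,\ e^{-\sigma_1}t_2,\ e^\kappa,\ 0)\quad\text{and}\quad(0,\ e^{-\kappa},\ e^{\sigma_2}t_1,\ P-r),\tag{3.3}$$
evaluated at $p_n$. Their currents are those predicted by $f$. Thus $f$ is the renormalization map of [S1], acting on the Schur complement modulo scalars.

When $q_n\neq0$, every solution on $F_\infty=\mathbb Z$ has the above form. We write
$$M_n=\max(\|u_n\|,\|v_n\|),\qquad Y_x=M_n|y_x|.$$
The norms $\|\psi_x\|$ are always taken in $\mathcal H_n$. The letters $C$ and $c$ denote positive constants independent of $n$.

### 3.2 The spectral type

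A solution with zero value and zero current at one end vanishes. Hence $\mu^{ND}=0$, and $\mu$ has no atom by Lemma 1.1. The dichotomy theorem of [S1] gives $d_\infty=3$. Set
$$\mathcal B=\{\lambda\in\mathbb R:\ \text{the sequence }p_n(\lambda)\text{ is bounded}\}.$$

**Theorem 3.1.** *Let $m_0,m_1>0$ be arbitrary.*

*i) If the weights are resonant, $H_\omega$ has almost surely no eigenvalue.*

*ii) If they are not resonant, then almost surely the spectral measures of $H_\omega$ are singular continuous on $\mathcal B$ and pure point on its complement. Thus*
$$\mu^{ac}=0,\qquad\mu^{sc}=\mu_{|\mathcal B},\qquad\mu^{pp}=\mu_{|\mathbb R\setminus\mathcal B}.$$
*Every eigenfunction is $O(\exp(-|x|^\gamma))$ for some $\gamma>0$.*

*iii) If $|\log r|>|\kappa|>0$, then $\mu(\mathcal B)=0$. Consequently, when $c_2$ lies outside the closed interval with endpoints $c_1$ and $c_3$, the spectrum is almost surely pure point if and only if the weights are not resonant.*

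*iv) If $2<K<2\sqrt2$, $m_1\le m_0$ and $\kappa$ is large enough in terms of $r$, then $\mu(\mathcal B)=1$.*

So the pure point phase and the singular continuous phase both occur on open sets of weights, for the same lattice and the same degree $d_\infty=N$. The proof occupies the rest of this section and the next two.

### 3.3 Bands and itineraries

Assume $r\ne1$, so that $(t_1,t_2)$ are coordinates on the plane. Set $|p|=\max(|t_1|,|t_2|)$, $r_+=\max(r,r^{-1})$ and $r_-=1/r_+$. Define
$$\Gamma_\pm=\{ad=1,\ \pm a>0\},\qquad S_0=\{I\ge0,\ P\le r_-\},\qquad S_\pm=\{I\ge0,\ P\ge r_+,\ \pm t_1>0\}.$$

**Lemma 3.2.** *For each $n$ there are $3^n$ disjoint compact intervals, the bands of level $n$, with the following properties.*

*a) On a band $J$ we have $I(p_n)\ge0$. The map $p_n$ sends one endpoint to $\Gamma_+$ and the other to $\Gamma_-$.*

*b) The bands of level $n+1$ in $J$ are the sets $J\cap p_n^{-1}(S_e)$, for $e=+,0,-$ in this order. The outer ones share an endpoint with $J$. On each side of the middle one, $P(p_n)-r$ has one zero, interior to $J$, and this zero is an endpoint of a band of level $n+1$.*

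*c) For each $\sigma$, the function $t^\sigma(p_n)$ takes each value of $[-2,2]$ exactly once on $J$. In particular its truncation to $[-2,2]$ is nonincreasing from the $\Gamma_+$ end to the $\Gamma_-$ end.*

*d) The eigenvalues of $H_n^-$ are the zeros of $q_n$, and $\mu(J)=3^{-n}$.*

*Proof.* The band of level $0$ is $[0,m_0^{-1}+m_1^{-1}]$. Assume a) at level $n$.

On $\Gamma_\pm$ we have $\pm t^\sigma\ge2$ and $P\ge K+2$. The polynomial $t^\sigma(p_n)$ has degree at most $3^n$, which gives c).

The arc $p_n(J)$ crosses each of the four branches of the hyperbolas $P=r_\pm$. The polynomial $(P(p_n)-r)(P(p_n)-r^{-1})$ has degree at most $4\cdot3^n$, so each branch is crossed exactly once. This gives the three intervals of b).

By (3.1), $I(p_{n+1})$ is nonnegative on these intervals and vanishes at their endpoints. We have $t^{-3\kappa/2}\circ f=(z-1)t^{-\kappa/2}$, where $t^{-\kappa/2}$ is a positive multiple of $t_1+t_2$. Since $z<0$ at the four new endpoints, the six endpoints go to $\Gamma_+,\Gamma_-,\Gamma_-,\Gamma_+,\Gamma_+,\Gamma_-$. This is a) at level $n+1$.

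By b), $q_l$ has $3^l-1$ distinct zeros, and $v_l$ is a Dirichlet eigenfunction at each of them. So they are all the eigenvalues of $H_l^-$. A band of level $n$ contains at least $3^{l-n}-1$ of them, whence $\mu(J)\ge3^{-n}$. The total mass is $1$, so equality holds. ∎

Almost every $\lambda$ for $\mu$ lies in a band $J_n(\lambda)$ of each level. Its *itinerary* $(e_n)$ is defined by $p_n\in S_{e_n}$. Under $\mu$, the symbols $e_n$ are independent and uniform in $\{+,0,-\}$.

The bands generate the Borel sets modulo $\mu$, because $\bigcap J_n(\lambda)$ is a point for all but countably many itineraries. We call $\lambda$ *regular* if its itinerary is not eventually constant. A regular point is not an endpoint of a band, so $q_n(\lambda)\ne0$ for all $n$.

## 4. Analysis of the map $f$

### 4.1 The dynamics near infinity

In this subsection the weights are not resonant. Let $D=\operatorname{diag}(e^\kappa,e^{-\kappa})$. By (3.1), in the coordinates $(t_1,t_2)$,
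$$D^{-1}f(p)=(zt_1-t_2,\ zt_2-t_1).\tag{4.1}$$
The lines $\ell_j=\{t_j=0\}$ give the two indeterminacy points of $f$ at infinity.

**Lemma 4.1.** *There are constants $L,Z,c>0$ such that $|f(p)|\ge c|p|$ for $|p|\ge L$, and such that the following holds for regular $\lambda$.*

*a) If $|p_n|\ge L$, the step $n$ is either* slow, *meaning $|P(p_n)|\le Z$, or* fast, *meaning $\min_j|t_j(p_n)|\ge c|p_n|$. In the fast case $|p_{n+1}|\ge|p_n|^2$.*

*b) Any $k$ consecutive fast steps contain at least $k/2-C$ consecutive equal symbols. In particular, fast steps cannot go on forever.*

*c) There is a word $w_*$ of four symbols such that, when $e_n\dots e_{n+3}=w_*$, the steps $n,\dots,n+4$ are not all slow.*

*Proof.* If $|z|\ge2$, then (4.1) has norm at least $(|z|-1)|p|$. Moreover the direction of $f(p)$ is within $O(1/|z|)$ of that of $Dp$. If $z$ is bounded and $|t_2|=|p|$ is large, then $t_1=O(1/|p|)$ and $|zt_1-t_2|\ge|p|/2$. The case $|t_1|=|p|$ is symmetric. This gives the lower bound on $|f(p)|$, and the growth in the fast case for $L$ large.

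b) On the projective line, $D$ has one repelling and one attracting fixed point, namely the two axes. During fast steps, the directions of $p_n$ follow $D$ with errors $O(L^{-2})$. They may stay for some time near the repelling axis. They then reach a neighborhood of the attracting axis in a bounded number of steps, and remain there. Near an axis, $t_1$ and $t_2$ have the same sign and $z$ is large and positive, so $f$ preserves that sign. The symbol is therefore constant during each of the two stays.

a) By non-resonance, the lines $D^k\ell_j$ with $k\ge1$ differ from $\ell_1$ and $\ell_2$. They converge to the attracting axis. So there is an open set $V$ of directions which contains $D\ell_1$ and $D\ell_2$, and satisfies $D\overline V\subset V$ and $\ell_1,\ell_2\notin\overline V$.

Choose $c$ small, then $Z$ and $L$ large. A point of norm at least $L$ which is neither slow nor fast is then sent to a larger point with direction in $V$. All the following steps have direction in $V$ and are fast. By b), this is impossible for regular $\lambda$.

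c) At a slow step, $p_n$ is close in direction to one of the four half-lines of $\ell_1\cup\ell_2$. By (4.1), the direction of $D^{-1}p_{n+1}$ is $(-1:z)$ or $(z:-1)$, up to an error which tends to $0$ as $L\to\infty$.

If the next step is also slow, this direction is close to $D^{-1}\ell_1$ or to $D^{-1}\ell_2$. Each of the two choices determines $z$ up to a small error. Since $r_-<r_+$, it determines the symbol $e_n$. It also determines the half-line of $p_{n+1}$. Five slow steps therefore allow at most $4\cdot2^4<3^4$ words. ∎

**Lemma 4.2.** *Suppose that the step $n$ is slow for $\lambda$, and that $M=|p_n(\lambda)|$ is large. Then $J_n(\lambda)$ contains a band of level $n+2$ on which $|p_{n+2}|\ge c^2M/4$.*

*Proof.* Say $|t_2|=M$ at $\lambda$, so that $|t_1|\le Z/M$. Let $U\subset J_n(\lambda)$ be the interval where $|t_1(p_n)|\le1/4$. We first show that $|t_2(p_n)|>M/4$ on $U$.

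Write $t^{\sigma_1+\epsilon}=\alpha_\epsilon t_1+\gamma_\epsilon t_2$, where $\alpha_0=1$ and $\gamma_\epsilon=\sinh\epsilon/\sinh(\sigma_2-\sigma_1)$. There are two values $\epsilon=O(1/M)$ for which $t^{\sigma_1+\epsilon}(p_n(\lambda))$ equals $1+o(1)$ and $-1+o(1)$ respectively. At a point of $U$ with $|t_2|\le M/4$, both functions would have modulus at most $1/2+o(1)$. One would have increased and the other decreased, contrary to Lemma 3.2 c).

So $P(p_n)$ takes all the values of $[-M/16,M/16]$ on $U$. Since $\gamma_\kappa\ne0$, formula (3.1) shows that $t_1(p_{n+1})$ changes sign on $U$ while $z$ runs over a fixed bounded interval.

At a zero of $t_1(p_{n+1})$ we have $I(p_{n+1})\ge1$ and $P(p_{n+1})=0$. This zero thus lies in the middle sub-band of some band $J'$ of level $n+1$. The interval $U$ also contains a point where $P(p_n)=1$, and that point is outside $J'$. Hence $U$ contains an outer sub-band of $J'$. The bound $|f(p)|\ge c|p|$ concludes the proof. ∎

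**Proposition 4.3.** *Let $\theta=2^{1/600}$. For $\mu$-almost every $\lambda\notin\mathcal B$,*
$$|p_n(\lambda)|\ge\exp(\theta^n)\quad\text{for all large }n.\tag{4.2}$$

*Proof.* Consider a band of level $n$ on which $|p_n|\ge M$. Cut the future into blocks of five steps, and call a block good if it begins with $w_*$. Let $G_j$ be the number of good blocks among the first $j$.

Blocks are good independently, with probability $1/81$. So there is a constant $j_0$ such that, with conditional probability at least $1/2$, we have $G_j\ge j/100-j_0$ for all $j$.

As long as the orbit is large, a block changes $\xi=\log|p|$ into at least $\xi-C$, and a good block changes it into at least $2\xi-C$. On the above event, for $M$ large enough, induction gives
$$\log|p_{n+5j}|\ge2^{G_j}\Big(\log M-C\sum_{i\le j}2^{-G_i}\Big)\ge2^{G_j-1}\log M .$$
This implies (4.2).

Now let $\lambda\notin\mathcal B$ be regular. By Lemma 4.1, it has slow steps of arbitrarily large norm. By Lemma 4.2, the conditional probability of (4.2) in $J_n(\lambda)$ is at least $1/18$ for infinitely many $n$. Lévy's zero-one law concludes the proof. ∎

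### 4.2 Proof of Theorem 3.1, iii)

**The orbits which stay in $S_+$.** The hypothesis gives $\sigma_1\sigma_2<0$. Then $0$ and $-\kappa=\sigma_1+\sigma_2$ lie strictly between $\sigma_1$ and $\sigma_2$. So $t^0$ and $t^{-\kappa}$ are combinations of $t_1$ and $t_2$ with positive coefficients.

By (3.1), $t^{-\kappa}\circ f=zt^0-t^{-\kappa}$. If $p$ and $f(p)$ are both in $S_+$, it follows that $z\ge z_0$ for a constant $z_0>0$. Hence
$$I(f(p))=(z^2+Kz+1)I(p)\ge(1+z_0)I(p).$$
A bounded orbit contained in $S_+$ therefore lies on $\Gamma_+$. By (3.1), it is the fixed point $(1,1)$.

By compactness, for each $L$ there is $k_0$ with the following property. If $p,\dots,f^{k_0}(p)$ lie in $S_+$ and have norm at most $L$, then $a,d\ge1/2$. Since $f$ is odd, the symmetric statement holds in $S_-$.

**The endpoints of the bands.** Suppose that $\mathcal B_L=\{\sup_n|p_n|\le L\}$ has positive measure. Choose a density point $\lambda\in\mathcal B_L$ for the bands, whose itinerary contains $000$ with positive frequency. We may also keep $\lambda$ outside any given countable set. Write $J_n=J_n(\lambda)$.

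Fix $k$. For $n$ large, every band of level at most $n+k+k_0+4$ inside $J_n$ meets $\mathcal B_L$.

Let $J\subset J_n$ be a band of level $l$, with $n\le l\le n+k+3$. At its $\Gamma_+$ end, write $p_l=(e^{-\sigma},e^\sigma)$. There $t^\sigma=2$, so $t^\sigma(p_l)\le2$ on all of $J$ by Lemma 3.2 c). But $J$ contains a point where $a_l,d_l\ge1/2$. Hence $\cosh\sigma\le2$.

The other end is treated in the same way. All eigenvalues of $H_l^-$ are endpoints of bands, so
$$1/4\le|a_l|\le4\quad\text{at every eigenvalue of }H_l^-\text{ in }J_n.\tag{4.3}$$

**Comparison of two spectral measures.** Let $\chi_l$ and $\chi_l'$ be the spectral measures of the Jacobi matrix $H_l^-$ at its first and last sites. This matrix is both the upper and the lower corner of $H_{l+1}^-$. So $\chi_l$ and $\chi_l'$ are the Gauss quadratures of two fixed probability measures $\chi$ and $\chi'$.

We use the Markov-Stieltjes inequalities [Si, Theorem 7.2]. Let $\tilde\chi$ be the spectral measure, at the first site, of a finite upper corner of the Jacobi matrix of $\chi$; the last diagonal entry of the corner may be modified. If $x<x'$ are two of its eigenvalues, then
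$$\tilde\chi((x,x'))\le\chi([x,x'])\le\tilde\chi([x,x']).\tag{4.4}$$

The values of the currents give $v_l(1)=e^{-l\kappa}$ and $u_l(3^l-1)=e^{l\kappa}$. The masses of these two sites are constant multiples of $e^{l\kappa}$ and $e^{-l\kappa}$. At a Dirichlet eigenvalue $x$ we therefore have
$$\chi_l(\{x\})=C_1e^{-l\kappa}\|v_l\|^{-2},\qquad\chi_l'(\{x\})=C_2e^{l\kappa}\|u_l\|^{-2},\qquad u_l=-a_lv_l .$$
By (4.3), the ratio of $\chi_l$ to $\chi_l'$ on $J_n$ is comparable to $e^{-2l\kappa}$, with constants independent of $k$.

Suppose that $e_n=e_{n+1}=e_{n+2}=0$. For $j=0,1,2$, let $U_j$ be the closed interval between the two zeros of $P(p_{n+j})-r$ in $J_{n+j}$. Then $J_{n+j+1}\subset U_j\subset\mathring J_{n+j}$. For $l,l'\in\{n+3,n+3+k\}$, the inequalities (4.4) for $\chi$ and $\chi'$ give
$$\chi(U_2)\le Ce^{-2l\kappa}\chi'(U_1),\qquad\chi'(U_1)\le Ce^{2l'\kappa}\chi(U_0).$$
Choosing $l$ and $l'$ according to the sign of $\kappa$, we get
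$$\chi(J_{n+3})\le C^2e^{-2k|\kappa|}\chi(J_n).$$
The word $000$ has positive frequency and $k$ is arbitrary. So $\frac1n\log\chi(J_n)\to-\infty$.

On the other hand, take such an $n$ and $l=n+2$. Outside a countable set of $\lambda$, the function $v_l$ does not vanish at the last interior site. We can then modify the last diagonal entry of $H_l^-$ so that $\lambda$ becomes an eigenvalue, with eigenvector the restriction of $v_l$.

The band $J_n$ contains two eigenvalues of $H_l^-$ on each side of $\lambda$. By interlacing, it contains an eigenvalue of the modified matrix on each side of $\lambda$. So (4.4) gives
$$\chi(J_n)\ge C_1e^{-l\kappa}\|v_l(\lambda)\|^{-2}\ge C^{-n}.$$
The last inequality follows from (3.3), because the orbit of $\lambda$ is bounded. This is a contradiction, so $\mu(\mathcal B)=0$. The second assertion of iii) then follows from i) and ii), proved in Section 5. ∎

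### 4.3 Proof of Theorem 3.1, iv)

Set $\epsilon=e^{-\kappa}$ and $w=\epsilon a$. Then $z=\epsilon^{-1}(w^2+d^2+Kwd)-K$, and $f$ becomes
$$w'=\epsilon^{-1}(zw-d),\qquad d'=\epsilon(zd-w)=d^3+(wd-\epsilon)(w+Kd).$$

On the region $|w|\ge\max(K|d|,\epsilon^{1/3})$ we have $z\ge w^2/(K^2\epsilon)-K\ge3$ for small $\epsilon$. This region is therefore invariant, and $f$ preserves the sign of $w$ on it. That sign is also the sign of $t_1$ and $t_2$. So the orbit of a regular $\lambda$ never enters the region.

We show by induction that $|d_n|\le1$. This holds for $n=0$ because $m_1\le m_0$. By symmetry assume $0\le d\le1$. The condition $I\ge0$ reads $wd\le\epsilon$. If $|w|\le Kd$, then
$$1\ge d^3\ge d'\ge(1-K^2/4)d^3-2K\epsilon\ge-1$$
for small $\epsilon$, since $K^2<8$. Otherwise $Kd<|w|<\epsilon^{1/3}$, and $d'=O(\epsilon)$.

Hence $|d_n|\le1$ and $|w_n|\le K$ for all $n$, so every regular point is in $\mathcal B$. ∎

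## 5. Analysis of the eigenfunctions

### 5.1 Proof of Theorem 3.1, ii)

**The bounded orbits.** Let $\lambda\in\mathcal B$. Since $f$ is Lipschitz on bounded sets, we have $|p_n(\lambda')-p_n(\lambda)|\le1$ for $|\lambda'-\lambda|\le C^{-n}$. Along a band, $t_1$ varies by at least $4$. So this interval of energies meets at most two bands of level $n$, and its measure is at most $2\cdot3^{-n}$. By Theorem 2.1 i), almost surely $\mathcal B$ contains no eigenvalue.

**The absolutely continuous part.** Write $H_\omega$ as a Jacobi matrix. At a junction of $0$-cells of type $\sigma$, one of the two adjacent off-diagonal entries is $O(e^{-|\sigma|})$. Since $\kappa\ne0$, the types are unbounded on both half-lines. So $H_\omega$ is a trace class perturbation of a direct sum of finite matrices. It has no absolutely continuous spectrum, as in [SS].

**The unbounded orbits.** For almost every $\omega$, the longest run of equal letters among the first $n$ has length $o(n)$. Hence, for large $n$, the $n$-cells at bounded distance from $F_n$ lie in $F_{2n}$. The types of their junctions are $O(n)$, and $b_\omega(x)^{\pm1}$ grows at most polynomially in $|x|$.

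The spectral measures are carried by the energies which admit a nonzero polynomially bounded solution $\psi$ on $\mathbb Z$ [B]. By (1.1) and Proposition 4.3, we need only consider the $\lambda$ which satisfy (4.2) and whose first $n$ symbols have runs of length $o(n)$. We show that $\psi$ then decays as stated.

We first prove that one of $u_n,v_n$ is much larger than the other. Set $\varepsilon_n=\min(\|u_n\|,\|v_n\|)/M_n$.

At a slow step with $|t_2|=|p_n|$, formula (3.3) gives $\|u_{n+1}\|\ge c|p_n|M_n$ and $\|v_{n+1}\|\le CM_n$. The other slow case is symmetric. So $\varepsilon_{n+1}\le C/|p_n|$.

At a fast step, $|P-r|$ is of order $|p_n|^2$, and the other coefficients in (3.3) are $O(|p_n|)$. Hence
$$\frac{\|u_{n+1}\|}{|P-r|}=e^{\kappa/2}\|u_n\|+O\Big(\frac{M_n}{|p_n|}\Big),\qquad\frac{\|v_{n+1}\|}{|P-r|}=e^{-\kappa/2}\|v_n\|+O\Big(\frac{M_n}{|p_n|}\Big).$$
So $\varepsilon_{n+1}\le C(\varepsilon_n+1/|p_n|)$.

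By Lemma 4.1 b), there is a slow step between $n/2$ and $n-1$ when $n$ is large. With (4.2) we get
$$\varepsilon_n\le C^n\exp(-\theta^{n/2}).\tag{5.1}$$

Now number the $n$-cells so that $F_{n+1}$ consists of the cells $0,1,2$. The cell $x$ lies between the junctions $x$ and $x+1$. Suppose $M_n=\|u_n\|$; in the other case, exchange left and right. Then
$$\big|\,\|\psi_x\|-Y_x\big|\le\varepsilon_nY_{x+1},\qquad\|\psi_x\|\le C^n(1+|x|)^C.\tag{5.2}$$
For fixed $n$, the sequence $Y_x$ grows at most polynomially, and $\varepsilon_n\le1/2$. Iterating (5.2) to the right gives
$$Y_x\le\sum_{j\ge0}2^{-j}\|\psi_{x+j}\|\le C^n\quad\text{for }|x|\le3 .$$
By (3.2), $|t^\sigma(p_n)|Y_x\le C^n$ at each junction $x=0,1,2$, where $\sigma$ is the type of that junction.

These three types are $O(n)$, and their mutual distances are bounded below by non-resonance. So for any two of them, one of the two values $|t^\sigma(p_n)|$ is at least $C^{-n}|p_n|$. Hence two of $Y_0,Y_1,Y_2$ are at most $C^n/|p_n|$. By (4.2), (5.1) and (5.2), two of the three cells satisfy
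$$\|\psi_x\|\le C^n\exp(-\theta^{n/2}).$$

On the cell $F_n$ itself the norm is at least $C^{-n}$, since $\psi\neq0$. The two small cells are therefore the other two. So $|\psi|\le C^n\exp(-\theta^{n/2})$ on $F_{n+1}\setminus F_n$. This set lies within distance $3^{n+1}$ of the origin, which gives the stated decay.

In particular $\psi\in L^2(b_\omega)$. Outside $\mathcal B$, the spectral measures are thus carried by eigenvalues. ∎

### 5.2 Proof of Theorem 3.1, i)

Suppose first $r\ne1$. After a reflection if necessary, resonance gives $\sigma_1=\sigma_j+k\kappa$ for some $j\in\{1,2\}$ and $k\ge1$. Almost surely, for infinitely many $n$,
$$\omega_{n+1}=\dots=\omega_{n+k}=1,\qquad\omega_{n+k+1}=j+1,\qquad\omega_{n+k+2}=2 .$$
For such $n$, give $F_n$ the number $0$ among the $n$-cells. The junctions $-2,0,1,4$ have type $\sigma_1$, and the junctions $-1,2$ have type $\sigma_2$. The cells $-3,\dots,4$ have comparable weights.

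Let $\psi$ be a real eigenfunction. Since $\mu$ has no atom, (1.1) allows us to assume that its eigenvalue is a zero of no $q_n$. Set
$$\eta=\sum_{-3\le x\le4,\ x\ne0}\|\psi_x\|.$$
We claim that $\|\psi_0\|\le C\eta$. The squared norm of $\psi$ outside the cell $F_n$ tends to $0$, so the claim implies $\psi=0$.

By (3.2) at the junctions $0$ and $1$,
$$e^{-\sigma_1}\psi_{-1}+e^{\sigma_1}\psi_1=t_1\psi_0 .$$
This proves the claim if $|t_1|\ge\varepsilon$, where $\varepsilon<1$ is a small constant to be fixed.

Assume $|t_1|<\varepsilon$. At a junction $x$ of type $\sigma_1$, equation (3.2) gives
$$W:=y_x^2-y_{x-1}y_{x+1}\ge c\max(y_{x-1}^2,y_x^2,y_{x+1}^2).$$
We also have the identities
$$Wu_n=y_x\psi_x-y_{x+1}\psi_{x-1},\qquad Wv_n=y_x\psi_{x-1}-y_{x-1}\psi_x .$$
Hence $Y_{x-1}+Y_x+Y_{x+1}\le C(\|\psi_{x-1}\|+\|\psi_x\|)$. Taking $x=-2$ and $x=4$, we get $Y_{-2}+Y_{-1}+Y_3\le C\eta$.

Equation (3.2) at the junctions $0$ and $1$ gives
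$$Y_1\le C(Y_{-1}+\varepsilon Y_0),\qquad Y_0\le C(Y_2+\varepsilon Y_1).\tag{5.3}$$
If $|t_2|\le1$, equation (3.2) at the junction $-1$ gives $Y_0\le C\eta$. If $|t_2|\ge1$, equation (3.2) at the junction $2$ gives $Y_2\le C(Y_1+\eta)$. In both cases (5.3) yields $Y_0+Y_1\le C\eta$ for $\varepsilon$ small. This proves the claim.

If $r=1$, then $\sigma_1=\sigma_2$, and we take $n$ with $\omega_{n+1}=\omega_{n+2}=2$. The junctions $-2,0,1,3$ have type $\sigma_1$. The same argument at $x=-2$ and $x=3$ bounds $Y_{-1}$ and $Y_2$ by $C\eta$, and (5.3) concludes. ∎

## 6. Remarks and questions

In view of Theorem 2.1, one could hope that $\mu^{pp}$ is always the restriction of $\mu$ to the set where (2.1) holds. This is false.

**Proposition 6.1.** *Let $\kappa=0$, $r\ne1$ and $m_0\ne m_1$. Then (2.1) holds on a set of positive $\mu$-measure, although $H_\omega$ has almost surely no eigenvalue.*

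*Proof.* The absence of eigenvalues is Theorem 3.1 i). In the coordinates $(t_1,t_2)$,
$$f(p)=\big(t_2(t_1^2-1)-Kt_1,\ \ t_1(t_2^2-1)-Kt_2\big).$$
If both coordinates are large, they remain large and exchange their signs, so the itinerary is constant. For regular $\lambda$, one coordinate is therefore bounded by a fixed constant at each step.

Suppose that $|t_2|=|p_n|=M$ is large. Since one coordinate of $p_{n+1}$ is bounded, there are two cases.

- $t_1^2=1+O(1/M)$, and $|p_{n+1}|\ge M^2/2$.
- $z$ and $t_1$ are $O(1/M)$, $|p_{n+1}|\ge M/2$, and $e_n\ne0$.

Each symbol $0$ thus doubles $\log|p_n|$, up to a constant. As in Proposition 4.3, (4.2) holds on at least half the measure of any band where $|p_n|$ is large enough.

Such bands exist. Indeed $(t_1\pm t_2)\circ f=(z\mp1)(t_1\pm t_2)$. So $z>1$ when two consecutive symbols are $-$, and then $|t_1-t_2|$ at least doubles. Initially $t_1-t_2$ is a nonzero multiple of $\lambda$, which is bounded away from $0$ on the band with symbol $-$.

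Next we check that $|dt/d\lambda|\ge c$ wherever $t=t_j(p_n)$ satisfies $|t|\le3/2$. The Schur complement is
$$Q=q_n^{-1}\begin{pmatrix}a_n&-1\\-1&d_n\end{pmatrix},$$
and its derivative is $-q_n^{-2}$ times the Gram matrix of $(u_n,v_n)$. Let $t_0$ be the value of $t$ at the point considered. Then $(t-t_0)/q_n=\operatorname{tr}(\Pi Q)$, where $\Pi$ is the symmetric matrix with diagonal entries $e^{\pm\sigma_j}$ and off-diagonal entries $t_0/2$. This matrix is uniformly positive definite, so $|dt/d\lambda|\ge c\|v_n\|^2/|q_n|$. Finally $\|v_n\|^2\ge c(1+q_n^2)$, because $v_n(1)=1$ and $v_n(3^n)=q_n$. The zeros of $q_n$ are covered by continuity.

So a regular $\lambda$ satisfying (4.2) lies, for all large $n$, within $C\exp(-\theta^n)$ of one of the $6\cdot3^n$ energies where some $t_j(p_n)$ equals $0$ or $\pm1$. By the Borel-Cantelli lemma, for almost every such $\lambda$ the corresponding intervals eventually have measure at least $6^{-n}$. This gives (2.1). ∎

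Some questions are not settled here.

- We have no necessary and sufficient condition for point spectrum on an arbitrary lattice. By Proposition 6.1, such a condition must use more than the local dimension of $\mu$.
- When $c_2$ lies between $c_1$ and $c_3$ and the weights are not resonant, Theorem 3.1 ii) gives the decomposition of the spectrum in terms of $\mathcal B$. We computed $\mu(\mathcal B)$ there only in the range iv).
- We treated the lattices only, not the operators on the continuous self-similar sets.
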